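# Mixed Alternation in Boolean Equation Systems: Almost-Linear Solving and a Dichotomy for Model Checking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which modal μ-calculus formulae can be model checked in time almost linear in the state space. We introduce the *mixed depth* of a structure graph, which counts fixed-point alternations only among cyclic parts that branch both conjunctively and disjunctively. Boolean equation systems of size $m$, with $d$ ranks and mixed depth at most one, can be solved deterministically in time $d\cdot m^{1+o(1)}$. This covers the alternation-free μ-calculus with arbitrary CTL\* modalities inside the recursion. For unambiguous formulae we prove a converse: once constant subformulae are removed, every formula outside this class is as hard to check as Büchi games. We also show that mixed depth two takes time $m^{3/2+o(1)}$ on planar and minor-free state spaces.

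## 1. Introduction

Checking a μ-calculus formula on a transition system $L$ amounts to solving a Boolean equation system [Mader 1997]. Keiren, Reniers and Willemse [2010] represent such systems by *structure graphs*, and reduce these graphs modulo bisimilarity to make solving cheaper. We study which properties of a structure graph determine the cost of solving it.

Arbitrary equation systems can be solved in quasi-polynomial time [Calude et al. 2017] and, according to a recent preprint, in polynomial time [OpenAI 2026]. The exponent is large: Comin [2026] derives $O(m+n^{41})$ operations for $n$ vertices and $m$ edges. In verification, however, the formula is small and the state space is huge. For a fixed formula, the best general bound on sparse systems is quadratic in $|L|$, up to logarithmic factors [Jurdziński and Lazić 2017]. No algorithm running in time $O(m^{2-\varepsilon})$ is known even for Büchi games, which have a single alternation [Chatterjee et al. 2003; Chatterjee and Henzinger 2014].

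The classical ways to avoid quadratic time restrict each strongly connected component of the structure graph. Either its cycles all have the same fixed-point sign, or its internal branching is purely conjunctive or purely disjunctive. Both restrictions can fail as soon as a greatest fixed point is placed around a few CTL operators. This raises two questions.

1. Where does the boundary of almost-linear model checking lie?
2. Beyond that boundary, can the shape of the state space bring the cost below quadratic?

We answer both in terms of the *mixed depth* $\mathrm{md}$, defined in Section 3. A formula is *unambiguous* if, roughly, it never applies two modalities to the same transition. *Trimming* replaces its valid and unsatisfiable subformulae by constants.

**Main Theorem.** *Fix a formula, and let $k$ be its mixed depth after trimming.*

1. *If $k\le 1$, the formula can be model checked in time $|L|^{1+o(1)}$.*
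2. *If $k\ge 2$ and the formula is unambiguous, then parity games with $k$ priorities, and in particular Büchi games, reduce in linear time to its model checking problem.*
3. *If $k=2$, the formula can be model checked in time $|L|^{3/2+o(1)}$ on transition systems that exclude a fixed minor.*

Parts 1 and 3 hold for all formulae, whatever their alternation depth. By part 2, an almost-linear algorithm for any one unambiguous formula outside part 1 would give one for Büchi games.

The result has two limits. Part 2 is a reduction, and we do not settle whether Büchi games need quadratic time. Ambiguous formulae with $k\ge 2$ are not classified.

**Related Work.** Alternation-free systems are solvable in linear time [Cleaveland and Steffen 1993; Andersen 1994]. For a fixed number of ranks, so are conjunctive and disjunctive systems [Groote and Keinänen 2005], the fragment $L_2$ [Emerson et al. 2001; Bhat and Cleaveland 1996], and the dull and nested solitaire games of Berwanger and Grädel [2004]. Mixed depth one allows one-player subsystems of both kinds to depend on each other through an enclosing fixed point. To our knowledge, only the general quadratic bound was available for that situation.

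Our algorithm uses the incremental component algorithm of Chen et al. [2024] and the decremental one of van den Brand et al. [2024]. The closest earlier work is that of Chatterjee et al. [2019], who use decremental components to analyse Markov decision processes in near-linear time. Our treatment of disjunctive subsystems follows their idea.

Chains of loops of alternating acceptance are due to Wagner [1979], and our kernels form one level of the alternating cycle decomposition of Casares et al. [2021]. What we add is the restriction to mixed loops. Unambiguous formulae are an action-based analogue of game automata [Duparc et al. 2011]. Our use of separators resembles that of Łącki [2013] for decremental strong connectivity in planar graphs.

**Outline.** Section 2 fixes notation and states the results we cite. Section 3 introduces mixed depth. Sections 4, 5 and 6 prove the three parts of the Main Theorem. Section 7 gives an application, and Section 8 concludes.

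## 2. Preliminaries

### 2.1 Boolean Equation Systems and Structure Graphs

A Boolean equation system is a sequence of equations $\mu X=f$ or $\nu X=f$ with positive Boolean right-hand sides. We consider closed systems, and work with their structure graphs in the following form.

**Definition 2.1.** A *structure graph* $G$ is a finite directed graph $(V,\to)$ in which each vertex has a *decoration*, ▲ (conjunction) or ▼ (disjunction), and a *rank* in $\mathbb N$. Its size is $|G|=|V|+|{\to}|$, and $d$ denotes its number of distinct ranks.

Variables have even rank if bound by $\nu$ and odd rank if bound by $\mu$, with earlier blocks of equations ranked higher. Other vertices have rank $0$. The constants true and false are a ▲-vertex and a ▼-vertex without successors. A vertex with one successor may have either decoration. For $X\subseteq V$, let $G[X]$ be the induced subgraph, and let $\|X\|$ be $|X|$ plus the number of edges starting in $X$.

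A structure graph is a parity game. Player Even moves at ▼-vertices and player Odd at ▲-vertices. A player who cannot move loses. Even wins an infinite play if the highest rank occurring infinitely often is even, and Odd wins it otherwise.

Every vertex is won by one of the players, and each player has a positional strategy that wins from all vertices won by that player [Emerson and Jutla 1991]. We call the vertices won by Even *true* and the others *false*. These values are the solution of the equation system [Mader 1997].

The *dual* of $G$ exchanges the decorations and adds one to every rank. This complements all values. A game has *$k$ priorities* if its ranks lie among $k$ consecutive integers. Büchi games and their duals are the case $k=2$.

### 2.2 Equation Systems for Model Checking

A labelled transition system $L$ has a finite set $S$ of states and a finite set of transitions $s\xrightarrow{a}t$. Its size $|L|$ counts both.

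**Definition 2.2.** A *modal graph* $H$ is a structure graph with a root, in which some vertices are *modal*. A modal vertex $u$ has exactly one successor and carries a set $A(u)$ of actions.

The structure graph $L\otimes H$ has vertices $(s,u)$, with the decoration and rank of $u$. An edge $u\to v$ of $H$ gives the following edges:

- $(s,u)\to(s,v)$, if $u$ is not modal;
- $(s,u)\to(t,v)$, if $u$ is modal and $s\xrightarrow{a}t$ for some $a\in A(u)$.

*Model checking $H$* means computing the value of $(s,\mathrm{root})$ for every state $s$ of a given $L$.

The modal graph of a formula, or of a system of modal equations, is its syntax graph, with variable occurrences replaced by edges to their binders. Boxes $[A]$ are modal ▲-vertices and diamonds $\langle A\rangle$ are modal ▼-vertices. Outer binders are ranked at least as high as inner ones. Then $L\otimes H$ is the usual encoding of the model checking problem, and has size $O(|L|\cdot|H|)$.

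### 2.3 Dynamic Strongly Connected Components

**Theorem 2.3** [Chen et al. 2024; van den Brand et al. 2024]. *Consider a directed graph that undergoes only edge insertions, or only edge deletions, and whose size never exceeds $m$. Its strongly connected components can be maintained explicitly by a deterministic algorithm in total time $m^{1+o(1)}$.*

Since the algorithms are deterministic, updates may depend on earlier answers.

We store at each vertex the name of its component, and for each name a list of its members. Inspecting the names involved in a change then reveals which vertices have entered or left a singleton component. Self-loops are checked directly, so we always know which vertices lie on a cycle.

Under deletions we can also report the vertices that leave the component of a designated vertex $z$. Such a vertex is either renamed, or keeps the old name while $z$ is renamed. This bookkeeping stays within the stated time bound.

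## 3. Mixed Alternation in Structure Graphs

**Definition 3.1.** A *loop* is a set $C$ of vertices such that $G[C]$ is strongly connected and has an edge. It is *even* or *odd* according to its highest rank.

A *fork* of $C$ is a vertex of $C$ with two distinct successors in $C$. In a modal graph, every modal vertex of $C$ also counts as a fork. A loop is *mixed* if it has both a ▲-fork and a ▼-fork, and *pure* otherwise.

The *mixed depth* $\mathrm{md}(G)$ is the largest $k$ for which there are mixed loops $C_1\subset\dots\subset C_k$ of alternating parity. It is $0$ if there is no mixed loop. We write $\mathrm{md}(X)$ for $\mathrm{md}(G[X])$.

A loop that contains a mixed loop is mixed, and dualisation preserves mixed depth. Forks are relative to the loop: a conjunction with only one operand in $C$ is not a fork of $C$, even if the other operand depends on $C$.

The *kernels* of a loop $U$ are the maximal loops inside $U$ whose parity differs from that of $U$.

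**Lemma 3.2.** *Let $U$ be a loop of a structure graph.*

1. *The kernels of $U$ are disjoint, and can be computed in time $O(d\,\|U\|)$.*
2. *If $\mathrm{md}(U)\le k$, where $k\ge1$, then every kernel $K$ satisfies $\mathrm{md}(K)\le k-1$.*

*Proof.* Assume by duality that $U$ is even.

For (1), start with the family $\{U\}$. In each round, delete the vertices of highest rank from every even member, and replace that member by the maximal loops of what remains. An odd loop inside that member contains no deleted vertex. So the members stay disjoint, and every odd loop of $U$ stays inside one of them. After at most $d$ rounds of linear cost, all members are odd, and they are therefore the kernels.

For (2), suppose that $\mathrm{md}(K)=j\ge1$, with chain $C_1\subset\dots\subset C_j$. Then $K$ and $U$ are mixed. The loop $C_j$ is odd, since otherwise $K$ would extend the chain. So $U$ extends it, and $j+1\le k$. ∎

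Mixed depth can be bounded by inspecting the formula alone.

**Proposition 3.3.** *For every modal graph $H$ and every $L$, we have $\mathrm{md}(L\otimes H)\le\mathrm{md}(H)$.*

*Proof.* The projection $(s,u)\mapsto u$ sends a loop to a loop with the same highest rank, and preserves inclusion. Let $(s,u)$ be a fork of the loop. Either $u$ is modal, or the two successors of $(s,u)$ project to distinct successors of $u$. In both cases $u$ is a fork of the projected loop. Chains of mixed loops therefore project to chains of the same length. ∎

Bisimulation minimisation is a safe preprocessing step for this measure.

**Proposition 3.4.** *Let $G'$ be the quotient of a structure graph $G$ by bisimilarity, where bisimilar vertices have equal ranks and decorations. Then $\mathrm{md}(G')\le\mathrm{md}(G)$.*

*Proof.* Let $\pi$ be the quotient map. Say that a non-empty set $X\subseteq\pi^{-1}(C)$ *covers* a loop $C$ of $G'$ if, for every $x\in X$ and every edge $\pi(x)\to c$ with $c\in C$, some successor of $x$ in $X$ is mapped to $c$. By the transfer condition of bisimilarity, $\pi^{-1}(C)$ covers $C$.

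If $X$ covers $C$, then so does any bottom strongly connected component $Y$ of $G[X]$. Hence $Y$ is a loop with $\pi(Y)=C$. It has the parity of $C$, and it is mixed if $C$ is. For a loop $C'\subseteq C$, the set $Y\cap\pi^{-1}(C')$ covers $C'$. We can thus lift a chain of $G'$ to $G$, starting from its largest member. ∎

## 4. Solving Equation Systems of Mixed Depth One

Our algorithms grow a set $F$ of vertices. We call $F$ *sound* if all its vertices are false.

For a set $X$ of vertices, let $G[X\mid F]$ be the structure graph on $X\setminus F$ and the two constants. Edges into $F$ are redirected to false, and all other edges leaving $X\setminus F$ are redirected to true. We call $X$ *stable* if every vertex of $X\setminus F$ is true in $G[X\mid F]$.

A winning strategy for Odd never allows a move to true. This gives two facts:

- If $Y\subseteq X$, then a vertex that is false in $G[Y\mid F]$ is false in $G[X\mid F]$.
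- If $F$ is sound, then a vertex that is false in $G[X\mid F]$ is false in $G$.

**Definition 4.1.** A vertex outside $F$ is *immediately false* if it is a ▲-vertex with a successor in $F$, or a ▼-vertex with all successors in $F$. A *refutation* is a set $D$, disjoint from $F$, of one of two kinds:

- a single immediately false vertex;
- an odd loop on which Odd has a positional strategy under which every play either moves from $D$ to $F$, or stays in $D$ and is won by Odd.

**Lemma 4.2.** *A set $X$ is stable if and only if it contains no refutation. All vertices of a refutation $D\subseteq X$ are false in $G[X\mid F]$.*

*Proof.* The second statement follows from the definition, and gives one direction of the first.

Suppose that $X$ is not stable. Let $W\subseteq X\setminus F$ be the non-empty set of vertices that are false in $G[X\mid F]$, and fix a positional winning strategy for Odd. Every move from $W$ that is consistent with this strategy leads to $W\cup F$. Let $D$ be a bottom strongly connected component of the graph of consistent moves within $W$. Then every consistent move from $D$ leads to $D\cup F$.

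If this component has no edge, it is a single immediately false vertex. Otherwise $D$ is a loop, and some consistent play visits all its vertices infinitely often. Odd wins that play, so $D$ is odd, and is a refutation. ∎

### 4.1 Three Rules

Let $U$ be an even loop whose kernels are all pure. Call a kernel *disjunctive* if it has no ▲-fork, and *conjunctive* otherwise. In a disjunctive kernel every ▲-vertex has exactly one successor in the kernel. In a conjunctive kernel the same holds for every ▼-vertex.

A vertex $v$ *dominates* a cycle if it lies on the cycle and has the highest rank there. For a disjunctive kernel $K$, a *goal* is a vertex of $K\setminus F$ that

- is a ▼-vertex with a successor outside $K\cup F$, or
- has even rank and dominates a cycle of $G[K\setminus F]$.

For a conjunctive kernel $K$, a vertex of $K$ is *active* if it is a ▲-vertex, or if all its successors outside $K$ lie in $F$.

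The following rules add a vertex $v\in U\setminus F$ to $F$.

- **(R0)** The vertex $v$ is immediately false.
- **(R1)** The vertex $v$ lies in a disjunctive kernel $K$, and no goal is reachable from $v$ in $G[K\setminus F]$.
- **(R2)** The vertex $v$ lies in a conjunctive kernel $K$, has odd rank, and dominates a cycle of active vertices of $K$.

As $F$ grows, goals only disappear and active vertices only appear. So (R1) is a decremental problem and (R2) an incremental one. A rule that applies to $v$ continues to apply until $v$ is added.

**Lemma 4.3.** *The rules preserve soundness of $F$.*

*Proof.* This is clear for (R0).

For (R1), let Odd always move to the unique successor in $K$. No goal is reachable from $v$, so Even cannot leave $K\setminus F$ except by entering $F$. A play that enters $F$ is won by Odd from there. In any other play, a vertex of highest recurring rank dominates a cycle of $G[K\setminus F]$. That vertex is not a goal, so its rank is odd.

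For (R2), take the cycle to be simple and let Odd follow it. At a ▼-vertex of the cycle, the next vertex on the cycle is the only successor in $K$, and all other successors are in $F$. The play therefore enters $F$ or repeats the cycle forever. Odd wins in both cases. ∎

**Lemma 4.4.** *If no rule applies, then $U$ is stable.*

*Proof.* Otherwise $U$ contains a refutation $D$, by Lemma 4.2. Since (R0) does not apply, $D$ is an odd loop, and so lies in a kernel $K$. Every ▼-vertex of $D$ has all its successors in $D\cup F$.

Suppose that $K$ is conjunctive. Then all vertices of $D$ are active. A vertex of highest rank in $D$ has odd rank and dominates a cycle in $D$. So (R2) applies to it, a contradiction.

Suppose that $K$ is disjunctive. No ▲-vertex of $D$ has a successor in $F$. Odd's strategy therefore chooses a successor in $D$, which is the only successor in $K$. Hence every edge of $G[K\setminus F]$ that starts in $D$ ends in $D$ and is consistent with the strategy. It follows that no vertex of even rank in $D$ dominates a cycle of $G[K\setminus F]$. Nor does a ▼-vertex of $D$ have a successor outside $K\cup F$. So no goal is reachable from $D$, and (R1) applies, a contradiction. ∎

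### 4.2 The Algorithm

**Theorem 4.5.** *A structure graph $G$ with $\mathrm{md}(G)\le1$ can be solved deterministically in time $d\cdot|G|^{1+o(1)}$.*

*Proof.* We treat the strongly connected components bottom-up. A component that is not a loop is evaluated directly. Let $U$ be a component that is a loop. After dualising if necessary, $U$ is even. By Lemma 3.2, its kernels are pure and can be computed in time $O(d\,\|U\|)$.

Initialise $F$ to the false successors of $U$ outside $U$, and apply the rules exhaustively. By Lemma 4.3, the vertices of $U\cap F$ are false. By Lemma 4.4, Even wins $G[U\mid F]$ from every vertex of $U\setminus F$. The edges redirected to true in that game lead to true vertices of $G$. So the vertices of $U\setminus F$ are true in $G$.

It remains to find the rule applications. We keep a worklist of vertices to which a rule applies, and update the following structures whenever a vertex enters $F$.

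*Counters.* For each vertex we count its successors outside $F$. For a vertex in a kernel $K$, we also count its successors outside $K\cup F$. These counters detect applications of (R0), the loss of goals of the first kind, and new active vertices. Their total cost is $O(\|U\|)$.

*Conjunctive kernels.* For each odd rank $p$, we maintain the components of the graph induced by the active vertices of $K$ of rank at most $p$. This graph only gains edges. Rule (R2) applies to a vertex of rank $p$ outside $F$ exactly when it lies on a cycle of this graph.

*Disjunctive kernels.* For each even rank $p$, we maintain the components of the graph induced by the vertices of $K\setminus F$ of rank at most $p$. This graph only loses edges. Its vertices of rank $p$ that lie on a cycle are goals of the second kind, and all such goals arise in this way.

For a disjunctive kernel we maintain one further graph. It consists of $G[K\setminus F]$, a new vertex $z$, an edge from $z$ to every other vertex, and an edge from every goal to $z$. This graph also only loses edges. Rule (R1) applies exactly to the vertices of $K\setminus F$ outside the component of $z$.

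Each kernel $K$ uses at most $d+1$ instances of Theorem 2.3, each of size $O(\|K\|)$. The kernels of all components are disjoint, so the costs sum to $d\cdot|G|^{1+o(1)}$. ∎

By Proposition 3.3, we obtain the following.

**Corollary 4.6.** *A modal graph $H$ with $\mathrm{md}(H)\le1$ can be model checked in time $d\cdot(|L|\cdot|H|)^{1+o(1)}$.*

### 4.3 Recursion through Path Modalities

An *existential path modality* is a system of equations $\sigma_i Z_i=\varphi_i$, with arbitrary signs and a designated initial variable. Each $\varphi_i$ is a disjunction of terms $\psi$ and $\psi\wedge\langle A\rangle Z_j$, where the *arguments* $\psi$ do not mention the variables $Z_j$. A *universal path modality* is defined dually. The usual translation to Büchi automata [Vardi and Wolper 1994] puts the path quantifiers of CTL\* in this form.

Extend the μ-calculus with these modalities, and allow their arguments to contain variables bound further out. Call the ordinary binders *explicit*. A formula is *alternation-free over path modalities* if no explicit $\mu$-subformula has a free variable bound by an explicit $\nu$, and vice versa. The signs inside the modalities are unrestricted.

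**Corollary 4.7.** *Every fixed formula that is alternation-free over path modalities can be model checked in time $|L|^{1+o(1)}$.*

*Proof.* Consider the syntax tree in which each path modality is one node. An edge of the modal graph stays within a modality, goes down this tree, or returns to an explicit binder. So every loop has a unique topmost node.

If that node is a path modality, the loop cannot return to it from below, and so stays within it. Such a loop is pure. A mixed loop therefore has an explicit binder on top, whose sign $\sigma$ determines its parity.

All explicit binders in this loop have sign $\sigma$. Otherwise, choose one of the opposite sign that is closest to the top. The loop leaves its subformula through a free variable. That variable is bound higher up in the loop, and so has sign $\sigma$, contrary to alternation-freeness.

Nested mixed loops thus have the same parity, and Corollary 4.6 applies. ∎

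## 5. Higher Mixed Depth Implies Hardness

A formula can have a large mixed depth for irrelevant reasons, for instance inside a valid subformula. We first remove such parts.

A vertex $u$ of a modal graph $H$ is *trivial* if $(s,u)$ has the same value for all states $s$ of all finite transition systems. This is decidable, since the μ-calculus is decidable and has the finite model property [Streett and Emerson 1989].

The *trimmed* graph $H^\circ$ replaces each trivial vertex by the corresponding constant, and then keeps the part reachable from the root. Trimming changes no remaining value in $L\otimes H$. Indeed, a player's winning strategy visits only vertices won by that player, and remains winning if some of these become immediate wins.

**Definition 5.1.** A path in a modal graph, possibly empty, is *local* if none of its edges starts at a modal vertex. The graph is *unambiguous* if it has no local cycle and, for every vertex $u$ and action $a$, at most one local path leads from $u$ to a modal vertex $g$ with $a\in A(g)$.

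For example, $\nu X.\mu Y.\,\langle b\rangle X\vee\langle a\rangle[a]Y$ is unambiguous, whereas a formula containing $\langle a\rangle X\wedge[a]Y$ is not. Trimming preserves unambiguity.

**Theorem 5.2.** *Let $H$ be a fixed trimmed, unambiguous modal graph with $\mathrm{md}(H)\ge k\ge2$. Then solving parity games with $k$ priorities reduces in linear time to model checking $H$.*

*Proof.* Fix mixed loops $C_1\subset\dots\subset C_k$ of alternating parity, with highest ranks $p_1<\dots<p_k$.

Let $P$ be the given game. After dualising it if necessary and renaming its priorities, we may assume that its ranks lie among $p_1,\dots,p_k$. We may also assume that every vertex $v$ has exactly two successors $v_0,v_1$, possibly equal. For this, split larger branchings using new vertices of rank $p_1$, and replace each dead end by a self-loop of the appropriate parity.

*Step 1: subdividing $P$ along $H$.* Since $H$ has no local cycle, $C_1$ contains a modal vertex $g$. Its successor $e$ also lies in $C_1$. For a vertex $v$ of $P$ of rank $p_i$, choose:

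- a fork $b$ of $C_1$ with the same decoration as $v$;
- a walk in $C_i$ from $e$ to $b$ that visits a vertex of rank $p_i$;
- two walks in $C_1$ that start at $b$ and end with the edge $g\to e$, and whose first edges differ if $b$ is not modal.

These choices depend only on the rank and decoration of $v$, so the walks have bounded length.

Join the three walks into a Y-shaped tree $T_v$, with the first walk as its stem. The nodes of $T_v$ are positions in the walks, labelled by vertices of $H$. Identify the two leaves of $T_v$ with the roots of $T_{v_0}$ and $T_{v_1}$. For every $v$, also attach an *entry path* that ends at the root of $T_v$. It is a copy of a fixed walk that starts at the root of $H$ and ends with $g\to e$.

Call the resulting graph $Q$, and give each node the decoration and rank of its label. The only choice in $T_v$ is made at the fork, by the owner of $v$. The highest rank on a passage through $T_v$ is the rank of $v$. So the first node of the entry path of $v$ has the same winner in $Q$ as $v$ has in $P$.

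*Step 2: the states.* Deleting from $Q$ the edges that start at modal nodes leaves a family of rooted trees. These trees are the main states of our transition system $L$. Write $s(x)$ for the tree containing a node $x$, and $\lambda(x)$ for the label of $x$.

The nodes of one tree have distinct labels. Two nodes with the same label would give two distinct local paths in $H$ with the same endpoints. Both paths could be extended to the same modal vertex, whose action set is non-empty because $H$ is trimmed. This would contradict unambiguity. Hence the map
$$\iota(x)=(s(x),\lambda(x))$$
is injective.

*Step 3: the transitions.* For every edge $x\to y$ of $Q$ with $x$ modal, add a transition from $s(x)$ to $s(y)$ labelled by an action of $A(\lambda(x))$. Then $\iota$ maps the edges of $Q$ to edges of $L\otimes H$.

A *side edge* at a non-modal node $x$ is an edge $\lambda(x)\to u$ of $H$ that $Q$ does not follow at $x$. We make every side edge losing for the player who takes it. Consider all modal vertices reachable from $u$ by a local path.

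- If $x$ is a ▲-node, make them true at $s(x)$. For a box, add nothing. For a diamond, add one transition, labelled by one of its actions, to a state at which its successor is true.
- If $x$ is a ▼-node, make them false at $s(x)$. For a diamond, add nothing. For a box, add one transition, labelled by one of its actions, to a state at which its successor is false.

The required target states exist because no modal vertex of $H$ is trivial. We take them from a fixed finite collection of transition systems, which we include in $L$ as disjoint parts.

*Step 4: correctness.* Fix a main state $s$. All modal vertices treated at $s$, whether in the tree $s$ or behind a side edge, end distinct local paths from the label of the root of $s$. By unambiguity, their action sets are pairwise disjoint. The transitions added for one of them therefore do not affect another. Consequently, the modal vertices behind side edges have their intended values. Also, the only edges leaving the image of a modal node are images of edges of $Q$.

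Consider a side edge $\lambda(x)\to u$ at a ▲-node. The vertex $\lambda(x)$ is non-trivial, so it is true at some state of some transition system, and so is its conjunct $u$. As there are no local cycles, the value of $u$ at a state is a monotone function of the values there of the modal vertices locally reachable from $u$. These are all true at $s(x)$. So $(s(x),u)$ is true, and Odd loses by taking the side edge. The argument for ▼-nodes is dual.

Thus $L\otimes H$ contains a copy of $Q$, and any move that departs from this copy loses for the player who makes it. So $\iota$ preserves winners. The first node of each entry path is labelled by the root of $H$, so model checking $H$ on $L$ gives the winner of every vertex of $P$. The construction takes constant time per vertex of $P$. ∎

Together with Corollary 4.6 and the bound of Jurdziński and Lazić [2017], this gives the dichotomy.

**Theorem 5.3.** *Let $H$ be a fixed unambiguous modal graph.*

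1. *If $\mathrm{md}(H^\circ)\le1$, then $H$ can be model checked in time $|L|^{1+o(1)}$.*
2. *Otherwise, Büchi games reduce in linear time to model checking $H$, and $H$ can be model checked in time $|L|^{2+o(1)}$.*

*It is decidable which case holds. If Büchi games of size $m$ cannot be solved in time $O(m^{2-\varepsilon})$ for any $\varepsilon>0$, then the optimal exponent is exactly $1$ in the first case and exactly $2$ in the second.*

## 6. State Spaces with Small Separators

The reduction of Section 5 copies an arbitrary game into the state space. We now show that mixed depth two becomes subquadratic when the state space has small separators.

**Definition 6.1.** A *dissection* of a structure graph assigns to each vertex a *level* in $\{1,\dots,\ell\}$. It comes with numbers $w_1,\dots,w_\ell$ such that every loop whose highest level is $i$ has at most $w_i$ vertices of level $i$. Its *height* is $\ell$ and its *width* is $w=1+\sum_i w_i$.

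Levels are unrelated to ranks. A dissection of $G$ restricts to a dissection of every graph $G[X\mid F]$.

**Theorem 6.2.** *Fix $k\ge1$. Given a dissection of height $\ell$ and width $w$, a structure graph $G$ with $\mathrm{md}(G)\le k$ can be solved deterministically in time $(\ell w)^{k-1}\cdot d\cdot|G|^{1+o(1)}$.*

*Proof.* We use induction on $k$, with Theorem 4.5 as the base case. As in that theorem, it suffices to take an even component $U$ and enlarge a sound set $F$ until $U$ is stable. By Lemma 3.2, the kernels of $U$ have mixed depth at most $k-1$.

To *test* a set $X\subseteq U$, do the following for the current $F$.

1. Collect the immediately false vertices of $X$.
2. For each kernel $K$ that meets $X$, solve $G[X\cap K\mid F]$ by induction, and collect the vertices of $(X\cap K)\setminus F$ that are false there.
3. Add all collected vertices to $F$.

A test preserves soundness. It adds every refutation contained in $X$, because every odd loop in $U$ lies in a kernel. It adds nothing if $X$ is stable. By Lemma 4.2, it therefore adds something exactly when $X$ is not stable.

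We define a procedure $\mathrm{Stab}(X)$, where $X$ is a loop or a single vertex. If $X$ is not a loop, it performs one test.

If $X$ is a loop, let $S(X)$ be its set of vertices of highest level. Let $X_1,\dots,X_j$ be the strongly connected components of $G[X\setminus S(X)]$, ordered so that no edge leads from an earlier one to a later one. These sets do not depend on $F$, and are computed once. A *round* calls $\mathrm{Stab}(X_1),\dots,\mathrm{Stab}(X_j)$ and then tests $X$. The procedure repeats rounds until a test adds nothing.

The procedure adds only vertices of $X$ to $F$, and $X$ is stable when it returns. So $\mathrm{Stab}(U)$ solves $U$.

To bound the cost, we show that every successful test of a loop $X$ adds a vertex of $S(X)$. At the time of the test, every $X_i$ is stable: it was stable when its call returned, and the later calls in that round changed neither $X_i$ nor its successors. A successful test adds some refutation $D\subseteq X$. This set is a loop or a single vertex, and lies in no $X_i$. Hence it meets $S(X)$.

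No vertex is added to $F$ twice. So over the entire run, the number of rounds at $X$ is at most the number of calls to $X$ plus $|S(X)|$. The number of calls to each $X_i$ equals the number of rounds at $X$. Highest levels strictly decrease along the recursion, so every set is tested at most $1+\sum_i w_i=w$ times.

The recursion has at most $\ell+1$ layers, and the sets in one layer are disjoint. By induction, testing every set of one layer once takes time $(\ell w)^{k-2}\cdot d\cdot\|U\|^{1+o(1)}$. Multiplying by $(\ell+1)w$ and summing over the components gives the bound. ∎

**Corollary 6.3.** *Fix a modal graph $H$ with $\mathrm{md}(H^\circ)\le2$. On transition systems whose underlying undirected graphs exclude a fixed minor, $H$ can be model checked in time $|L|^{3/2+o(1)}$. The same bound holds for solving Büchi games on such graphs.*

*Proof.* An $n$-vertex graph that excludes a fixed minor has a set of $O(\sqrt n)$ vertices whose removal leaves components of at most $2n/3$ vertices. Such a set can be found in time $O(n^{3/2})$ [Alon et al. 1990].

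Apply this recursively to the connected parts of $L$, until every state lies in a separator. This takes time $O(|L|^{3/2})$ and has recursion depth $\ell=O(\log|L|)$. Give $(s,u)$ level $\ell-j$ if $s$ lies in a separator at depth $j$, where $0\le j<\ell$.

The states occurring in a loop of $L\otimes H^\circ$ form a connected set. If $j$ is the least depth among them, they all lie in one part at depth $j$. The vertices of highest level in the loop then lie over the separator of that part, so there are $O\big(\sqrt{(2/3)^j|L|}\big)$ of them. The width is thus $O(\sqrt{|L|})$. Now apply Proposition 3.3 and Theorem 6.2 with $k=2$.

A Büchi game has mixed depth at most two, and the same dissection applies directly to its graph. ∎

## 7. Application

Consider a controlled system with commands $c$, a completion action $g$, disturbances $u$, internal steps $i$ and a reset action $r$. We seek the largest set $X$ of states with two properties.

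- From every state of $X$, some sequence of commands leads to a completion that ends in $X$. Every disturbance along the way also leads to $X$.
- From every state of $X$, every infinite sequence of internal steps passes a state that offers a reset into $X$.

This set is defined by the following system:

$$
\begin{aligned}
\nu X&=Y\wedge Z\\
\mu Y&=[u]X\wedge(\langle g\rangle X\vee\langle c\rangle Y)\\
\mu Z&=\langle r\rangle X\vee[i]Z .
\end{aligned}
$$

Its modal graph is strongly connected, has cycles of both parities, and has forks of both kinds. Neither of the classical restrictions from Section 1 applies, and the general algorithms give a quadratic bound.

The graph has two kernels. The cycle through $Y$ and $\langle c\rangle Y$ has the diamond as its only fork. The conjunction on this cycle is not a fork, because its operand $[u]X$ lies outside the kernel. The cycle through $Z$ and $[i]Z$ has the box as its only fork. So the mixed depth is one, and the system can be checked in time $|L|^{1+o(1)}$.

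As states are excluded from $X$, routes to a completion disappear, which is tracked by (R1). At the same time resets become unusable and expose internal cycles, which is tracked by (R2).

Now let the controller answer each internal step with a command, by replacing the last equation with

$$\mu Z=\langle r\rangle X\vee[i]\langle c\rangle Z .$$

The kernel of $Z$ becomes mixed, and the mixed depth rises to two. The system is unambiguous. It is also trimmed: all its vertices are true at a state with exactly the self-loops $g,c,r$, and false at a state with exactly the self-loops $u,i$. By Theorem 5.2, this one extra modality makes model checking as hard as Büchi games. By Corollary 6.3, it still takes only $|L|^{3/2+o(1)}$ time on planar state spaces.

## 8. Closing Remarks

**Summary.** Alternation confined to pure loops costs only a factor $d\cdot m^{o(1)}$, even when those loops depend on each other through an enclosing fixed point. For unambiguous formulae, a single alternation between mixed loops of the trimmed formula already encodes all Büchi games. Bisimulation minimisation never increases mixed depth. On minor-free state spaces, the first hard level admits a subquadratic algorithm.

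**Outlook.** The main open problem is the exponent of Büchi games on sparse graphs, on which the tightness of Theorem 5.3 depends. A classification of ambiguous formulae would need a semantic version of mixed depth, since modalities that share an action can make each other redundant. Finally, the algorithms behind Theorem 2.3 are intricate, and we make no claim about their practical speed. The rules of Section 4 work with any incremental and decremental component algorithms, so simpler ones can be used in an implementation.

## References

Alon, N., Seymour, P., and Thomas, R. 1990. A separator theorem for graphs with an excluded minor and its applications. *STOC*.

Andersen, H. R. 1994. Model checking and Boolean graphs. *Theoretical Computer Science* 126.

Berwanger, D. and Grädel, E. 2004. Fixed-point logics and solitaire games. *Theory of Computing Systems* 37.

Bhat, G. and Cleaveland, R. 1996. Efficient local model-checking for fragments of the modal μ-calculus. *TACAS*.

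van den Brand, J., Chen, L., Kyng, R., Liu, Y. P., Meierhans, S., Probst Gutenberg, M., and Sachdeva, S. 2024. Almost-linear time algorithms for decremental graphs: min-cost flow from duality. *FOCS*.

Calude, C. S., Jain, S., Khoussainov, B., Li, W., and Stephan, F. 2017. Deciding parity games in quasipolynomial time. *STOC*.

Casares, A., Colcombet, T., and Fijalkow, N. 2021. Optimal transformations of games and automata using Muller conditions. *ICALP*.

Chatterjee, K., Dvořák, W., Henzinger, M., and Svozil, A. 2019. Near-linear time algorithms for Streett objectives in graphs and MDPs. *CONCUR*.

Chatterjee, K. and Henzinger, M. 2014. Efficient and dynamic algorithms for alternating Büchi games and maximal end-component decomposition. *Journal of the ACM* 61.

Chatterjee, K., Jurdziński, M., and Henzinger, T. A. 2003. Simple stochastic parity games. *CSL*.

Chen, L., Kyng, R., Liu, Y. P., Meierhans, S., and Probst Gutenberg, M. 2024. Almost-linear time algorithms for incremental graphs: cycle detection, SCCs, s-t shortest path, and minimum-cost flow. *STOC*.

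Cleaveland, R. and Steffen, B. 1993. A linear-time model-checking algorithm for the alternation-free modal mu-calculus. *Formal Methods in System Design* 2.

Comin, C. 2026. Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645.

Duparc, J., Facchini, A., and Murlak, F. 2011. Definable operations on weakly recognizable sets of trees. *FSTTCS*.

Emerson, E. A. and Jutla, C. S. 1991. Tree automata, mu-calculus and determinacy. *FOCS*.

Emerson, E. A., Jutla, C. S., and Sistla, A. P. 2001. On model checking for the μ-calculus and its fragments. *Theoretical Computer Science* 258.

Groote, J. F. and Keinänen, M. 2005. A sub-quadratic algorithm for conjunctive and disjunctive Boolean equation systems. *ICTAC*.

Jurdziński, M. and Lazić, R. 2017. Succinct progress measures for solving parity games. *LICS*.

Keiren, J., Reniers, M. A., and Willemse, T. A. C. 2010. Structural analysis of Boolean equation systems. arXiv preprint.

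Łącki, J. 2013. Improved deterministic algorithms for decremental reachability and strongly connected components. *ACM Transactions on Algorithms* 9.

Mader, A. 1997. *Verification of Modal Properties Using Boolean Equation Systems*. PhD thesis, Technische Universität München.

OpenAI. 2026. Strongly polynomial linear programming. Preprint.

Streett, R. S. and Emerson, E. A. 1989. An automata theoretic decision procedure for the propositional mu-calculus. *Information and Computation* 81.

Vardi, M. Y. and Wolper, P. 1994. Reasoning about infinite computations. *Information and Computation* 115.

Wagner, K. 1979. On ω-regular sets. *Information and Control* 43.
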